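\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\def\rep#1{\mathbf{#1}}
\def\crep#1{\overline{\mathbf{#1}}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE Family Hierarchy from the Vacuum of $E_6\times E_6\times E_6$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every $U(1)$ family symmetry contained in $E_6^3$ can be the one left unbroken at the global minimum of a renormalizable Higgs potential, for an open set of couplings. The Froggatt-Nielsen charges $(3,2,0)$ for the $\rep{10}$ and $(1,0,0)$ for the $\crep5$, which an earlier scan could not generate, are obtained with only three bifundamental fields linking the factors. Any pattern of integer charges up to $h$ can be produced by scalars with weights of length $O(h^{1/3})$, and this exponent is optimal.
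\end{abstract}

\section{Introduction}

The masses of quarks and leptons span many orders of magnitude, for reasons the Standard Model does not supply. In the Froggatt-Nielsen (FN) approach~\cite{FN}, each Yukawa coupling is suppressed by a power of a small parameter $\lambda$, fixed by its charge under a family symmetry. The charges themselves are usually chosen to fit the data.

One may hope to derive them by giving each family its own copy of the gauge group~\cite{FNS}. Ling and Ramond~\cite{LR} pursued this idea for $E_6^3\to SU(5)$. They scanned the singlet directions of four order parameters for traceless family symmetries. After one phenomenological cut, 12 charge patterns remained for $(\rep{27},\rep{27},\rep{27})$ and 23 for $(\rep{78},\rep{78},\rep{78})$, while bifundamental order parameters gave nothing of interest. The pattern
\begin{equation}
\rep{10}:\ (3,2,0)\ ,\qquad \crep5:\ (1,0,0)\ ,
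\label{target}
\end{equation}
which combines the observed quark mixing with a good neutrino mass matrix~\cite{LR2,SYV}, could not be reproduced. Whether any potential is minimized along the chosen directions was left aside.

Later work on replicated groups has not closed these gaps. Supersymmetric vacua that break $SO(10)^3$ to a diagonal subgroup with bifundamentals were found in Ref.~\cite{BBG}. The $SU(5)^3$ model of Ref.~\cite{FKV} accounts for the fermion masses, with the pattern of vacuum expectation values (vevs) assumed. The Abelian symmetries that fit in a semisimple algebra with three families and no exotic fermions were classified in Ref.~\cite{DT}, at the level of embeddings. In general, the Mostow-Palais theorem~\cite{MP} provides a vev, in some representation, that preserves any given closed subgroup. It does not provide a potential, as stressed recently in Ref.~\cite{Cheng}, and the general potential of Ref.~\cite{CHO} need not even be smooth.

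In this paper we solve the vacuum problem for $E_6^3$. We first obtain the pattern~(\ref{target}) at the global minimum of an explicit quartic potential. The factors are linked by bifundamentals only, which suffice because we do not ask the family charge to be traceless. We then show that the finite lists of Ref.~\cite{LR} extend to all patterns, including charges that do not commute with $SU(5)$. Finally, we determine how fast the Higgs representations must grow with the charges. All statements about potentials are at tree level.

\section{Simple building blocks}

We begin with the method, and three small cases that will be used later. Let a compact group $G$ act orthogonally on a real vector of scalars $\phi$, measured in units of the breaking scale. Consider a set of covariant polynomial equations $\cE(\phi)=0$ of degree at most two. We call it {\em rigid} if its solutions form a single orbit $G\phi_0$, and if the equations linearized at $\phi_0$ are solved only by infinitesimal gauge transformations. Let $H$ be the little group of $\phi_0$. The renormalizable potential
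\begin{equation}
V_0=|\cE(\phi)|^2+\left(|\phi|^2-|\phi_0|^2\right)^2
\label{V0}
\end{equation}
has this orbit as its set of global minima.

The special form of $V_0$ is not essential, by a standard slice argument (see Ref.~\cite{AS} for the geometry). Take a thin tube around the orbit. Each of its points is gauge equivalent to $\phi_0+\xi$, with $\xi$ in a small ball normal to the orbit, and the little group of $\phi_0+\xi$ lies in $H$. By rigidity, the Hessian of $V_0$ is positive on this ball. Outside the tube, $V_0\ge c(1+|\phi|^4)$ for some $c>0$.

Now let $V$ be any invariant quartic polynomial with coefficients close enough to those of $V_0$. Its global minima lie in the tube, and it is strictly convex on the ball. Its unique minimum there is fixed by $H$, since $H$ preserves both $V$ and the ball. Therefore, {\em for an open set of renormalizable couplings, the global minima form one gauge orbit, the unbroken group is exactly $H$, and only the eaten Goldstone bosons are massless.} We will say in this situation that $H$ is {\em realized}.

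Rigid systems can be stacked. Suppose that $\cE(\phi)=0$ is rigid, and that further equations $\cE'(\phi,\chi)=0$ are rigid under $H$ when $\phi$ is frozen at $\phi_0$. The joint system is then rigid: one gauges $\phi$ to $\phi_0$, or $\delta\phi$ to zero, and solves for $\chi$.

There is also a supersymmetric version. Promote $\phi$ to chiral superfields, add driving fields $X$, and take $W=X\cdot\cE(\phi)+\frac12X^2$. The point $\phi=\phi_0$, $X=0$ is $F$-flat. It is $D$-flat because $\phi_0$ is real and the generators are antisymmetric. With $J$ the real Jacobian of $\cE$, a massless mode obeys $J\delta\phi+\delta X=0$ and $J^T\delta X=0$, hence $J\delta\phi=\delta X=0$. This vacuum is thus isolated up to gauge transformations, although other supersymmetric vacua may exist.

\subsubsection*{\underline{$U(1)^d\longrightarrow H$}}

A closed subgroup $H$ of a torus is the common kernel of a sublattice of the characters $\Z^d$. Choose a basis $m_1,\dots,m_k$ of this sublattice, and complex fields $\chi_a$ of charges $m_a$. Since the $m_a$ are independent, the torus rotates the $k$ phases at will. The equations $|\chi_a|^2=1$ are therefore rigid, with little group $H$.

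\subsubsection*{\underline{$SU(r)\times SU(r)\longrightarrow SU(r)$}}

A bifundamental transforms as $\Phi\to U\Phi U'^\dagger$. The equation $\Phi\Phi^\dagger=1$ defines the manifold $U(r)$, and its linearization defines the tangent space. One phase remains to be absorbed by an Abelian gauge symmetry.

To link two groups without breaking any $U(1)$, we use instead a Hermitian operator $K$ on the space of matrices $\Phi$, subject to
\begin{equation}
K^2=K\ ,\qquad r\tr' K=1_r\ ,
\label{K}
\end{equation}
where $\tr'$ is the partial trace over the second index. Then $\tr K=1$, and $K$ projects on the line through a unitary matrix. The first $SU(r)$ brings this line to that of the unit matrix. At linear order, the first equation gives $\delta K=|\eta\rangle\langle1|+|1\rangle\langle\eta|$ with $\eta$ traceless, and the second gives $\eta+\eta^\dagger=0$. Hence Eq.~(\ref{K}) is rigid. A pair of unitary matrices fixes $K$ exactly when $U=zU'$ for some phase $z$.

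\subsubsection*{\underline{$E_6\longrightarrow SU(5)\times U(1)\times U(1)$}}

Table~\ref{comp} names the components of the $\rep{27}$; the group theory data we use are in Ref.~\cite{Slansky}. Under $SU(6)\times SU(2)$, the fields $T,D$ form the $(\rep{15},\rep1)$ and the others form the $(\crep6,\rep2)$. The generator $A_0$ lies in $SU(6)$, and $B_0$ lies in $SU(2)$.

\begin{table}[ht]
\caption{\label{comp}Components of the $\rep{27}$, their charges under a general combination of the two $U(1)$'s, and under two particular generators.}
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
 & $T$ & $F$ & $N$ & $D$ & $F'$ & $S$\\
\hline
$SU(5)$ & $\rep{10}$ & $\crep5$ & $\rep1$ & $\rep5$ & $\crep5$ & $\rep1$\\
charge & $t$ & $f$ & $2t-f$ & $-2t$ & $-t-f$ & $3t+f$\\
$A_0$ & $2$ & $-1$ & $5$ & $-4$ & $-1$ & $5$\\
$B_0$ & $0$ & $1$ & $-1$ & $0$ & $-1$ & $1$\\
\hline
\end{tabular}
\end{center}
\end{table}

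Hermitian $27\times27$ matrices decompose as $\rep1\oplus\rep{78}\oplus\rep{650}$. Take real fields $A,B\sim\rep{78}$ and $C\sim\rep{650}$, written as such matrices. With $R=C-4A+\frac53$, impose
\begin{equation}
A^2=C+\tfrac{20}{3}\ ,\quad R\left(C+2A-\tfrac43\right)=0\ ,\quad RB=0\ ,\quad \tr B^2=12\ .
\label{site}
\end{equation}
Since $E_6$ has no cubic Casimir, $A^2$ has no adjoint part. The first equation thus determines $C$ and requires $\tr A^2=180$. It also gives $R=(A-5)(A+1)$, so the second becomes
$$
p(A)\equiv(A-5)(A+1)(A-2)(A+4)=0\ .
$$
The matrix $A_0$ satisfies both conditions.

Conversely, rotate a solution into the dominant Weyl chamber and write $A=3\omega$. The eigenvalues of $\omega$ differ by integers, and every root is a difference of two weights of the $\rep{27}$, so $\omega$ belongs to the weight lattice. With roots of squared length 2, we have $\tr\omega^2=6|\omega|^2$, hence $|\omega|^2=\frac{10}3$. The fundamental weights have squared lengths $\frac43,\frac{10}3,6,\frac{10}3,\frac43,2$ and mutual products at least $\frac23$. A sum of two or more of them has squared length at least 4. Only two orbits are therefore possible. They are those of $A_0$ and $-A_0$, which have different spectra, and $p(-A_0)\neq0$.

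At linear order, $\delta A$ is a gauge transformation plus a part commuting with $A_0$. This part is annihilated by the invertible matrix $p'(A_0)$, so it vanishes. The first two equations are thus rigid.

At $A=A_0$, the equation $RB=0$ says that $B$ annihilates the $(\rep{15},\rep1)$. Such generators form a subrepresentation of
$$
\rep{78}=(\rep{35},\rep1)\oplus(\rep1,\rep3)\oplus(\rep{20},\rep2)\ .
$$
The $(\rep{35},\rep1)$ acts nontrivially on the $(\rep{15},\rep1)$. So does the $(\rep{20},\rep2)$, since the $\rep{27}$ is irreducible. Hence $B\in(\rep1,\rep3)$, and the last equation puts it on the sphere swept out by $SU(2)$ from $B_0$. The system~(\ref{site}) is rigid.

Its little group $L$ is the centralizer of a torus. It is therefore connected, and locally equal to $SU(5)\times U(1)^2$. From Table~\ref{comp}, its elements are the triples $(U,\nu,\sigma)$ of a unitary $5\times5$ matrix and two phases with
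\begin{equation}
\det U=(\nu\sigma)^{-2}\ ,
\label{det}
\end{equation}
acting as
\begin{equation}
D:U\ ,\quad N:\nu\ ,\quad S:\sigma\ ,\quad F:\nu^{-1}U^*\ ,\quad F':\sigma^{-1}U^*\ ,\quad T:\nu\sigma\wedge^2U\ .
\label{act}
\end{equation}

The fields $A$ and $B$ let us steer other scalars. To {\em confine} a $\rep{27}$ index of a field $\Phi$ to the component with eigenvalues $(a,b)$, we impose the quadratic equations $(A-a)\Phi=(B-b)\Phi=0$. For a $\crep{27}$ index we use the conjugate matrices. Table~\ref{comp} also shows that the projectors on $D$ and $F$ are quadratic in the vevs:
\begin{equation}
P_D=\frac{(A-2)^2-9B^2}{36}\ ,\qquad P_F=\frac{(2-A+3B)(4+A+9B)}{72}\ .
\label{proj}
\end{equation}

\section{Towards a realistic vacuum}

From now on $G=E_6^3$, and the $i$th family is a $\rep{27}$ of the $i$th factor. Each factor has its own fields $A_i,B_i,C_i$ obeying Eq.~(\ref{site}). For a family charge $Y$, with values $t_i,f_i$ on $T_i,F_i$, we write
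\begin{equation}
p_i=t_i-t_3\ ,\quad q_i=f_i-f_3\ ,\quad n=Y(N_3)\ ,\quad s=Y(S_3)\ .
\label{pq}
\end{equation}
Our $Y$ corresponds to $-Y_F$ in Ref.~\cite{LR}. The FN pattern is given by $p_i$ and $q_i$, which leaves $n$ and $s$ free.

\subsubsection*{\underline{$E_6^3\longrightarrow SU(5)\times U(1)$ with bifundamentals}}

Add the five fields of Table~\ref{links}, confine their indices as shown, and impose
\begin{equation}
\begin{gathered}
\Phi_{13}\Phi_{13}^\dagger=P_D(A_1,B_1)\ ,\qquad \Phi_{23}\Phi_{23}^\dagger=P_F(A_2,B_2)\ ,\\
|\Phi_{12}|^2=|\chi_2|^2=|\chi_3|^2=1\ .
\end{gathered}
\label{linkeq}
\end{equation}

\begin{table}[ht]
\caption{\label{links}Order parameters for the pattern~(\ref{target}). The last column is the condition for an element of $L^3$ to preserve the unit vev.}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Field & Representation & Confined to & Invariance\\
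\hline
$\Phi_{13}$ & $(\rep{27},\rep1,\rep{27})$ & $D_1\otimes F'_3$ & $U_1=\sigma_3U_3$\\
$\Phi_{23}$ & $(\rep1,\rep{27},\crep{27})$ & $F_2\otimes F_3^*$ & $\nu_2U_2=\nu_3U_3$\\
$\Phi_{12}$ & $(\rep{27},\crep{27},\rep1)$ & $S_1\otimes N_2^*$ & $\sigma_1=\nu_2$\\
$\chi_2$ & $(\rep1,\rep{27},\rep1)$ & $S_2$ & $\sigma_2=1$\\
$\chi_3$ & $(\rep1,\rep1,\rep{27})$ & $N_3$ & $\nu_3=1$\\
\hline
\end{tabular}
\end{center}
\end{table}

With $A_i,B_i$ frozen, the solutions form the connected manifold $U(5)^2\times U(1)^3$, of dimension 53. The linearized solutions form its tangent space. Consider the point where both matrices and all three phases equal one.

Its little group follows from the last column of the table. Equation~(\ref{det}) for the third factor gives $\det U_3=\sigma_3^{-2}$. For the second and first factors it then gives
$$
\nu_2^3\sigma_3^2=1\ ,\qquad \nu_1^2\nu_2^2\sigma_3^3=1\ .
$$
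The first relation means $\nu_2=z^2$ and $\sigma_3=z^{-3}$ for a unique phase $z$. The second becomes $\nu_1^2=z^5$, so $z=w^2$ and $\nu_1=w^5$ for a unique phase $w$. Thus
\begin{equation}
\nu_i=(w^5,w^4,1)\ ,\qquad\sigma_i=(w^4,1,w^{-6})\ ,\qquad\det U_3=w^{12}\ .
\label{w}
\end{equation}
The pairs $(U_3,w)$ form the connected group $[SU(5)\times U(1)]/\Z_5$, of dimension 25. The orbit under $L^3$ therefore has dimension $78-25=53$. Being open and compact, it fills the manifold of solutions, and the system is rigid.

Equation~(\ref{w}) gives $2t_i-f_i=(5,4,0)$ and $3t_i+f_i=(4,0,-6)$, that is
\begin{equation}
t_i=(3,2,0)-\tfrac65\ ,\qquad f_i=(1,0,0)-\tfrac{12}5\ .
\label{charges}
\end{equation}

\medskip\noindent{\bf Result 1.} {\em The fields $A_i,B_i,C_i$ and those of Table~\ref{links} realize the group $[SU(5)\times U(1)_Y]/\Z_5$, with no further continuous or discrete gauge symmetry. The charge $Y$ has the pattern~(\ref{target}), with $n=0$ and $s=-6$.}\medskip

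This Higgs sector is much smaller than the successful ones of Ref.~\cite{LR}. The indices of the $\rep{27}$, $\rep{78}$ and $\rep{650}$ are 3, 12 and 150. A complex scalar adds a third of its index to the one-loop gauge beta coefficient, and a real scalar a sixth. Our scalars add at most $54+4+25+1=84$ for each $E_6$. A single $(\rep{27},\rep{27},\rep{27})$ adds 729, and a real $(\rep{78},\rep{78},\rep{78})$ adds 12168.

\subsubsection*{\underline{$E_6^3\longrightarrow \cS\times$ any Abelian family symmetry}}

Let $\cS_i$ stand for either $SU(5)$ or its subgroup $SU(3)\times SU(2)$ in the $i$th factor, and $\cS$ for the diagonal copy. Let $Z_i$ be the torus generated by $A_0$ and $B_0$, together with the $i$th hypercharge in the second case, and put $Z=Z_1Z_2Z_3$. The ranks of $\cS_i$ and $Z_i$ add up to six, so $Z$ is a maximal torus of the centralizer of $\cS$. Any $U(1)$ commuting with $\cS$ can therefore be conjugated into $Z$. We proceed in three steps.

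First, each factor is broken to $L_i=\cS_iZ_i$. For $SU(5)$ this is already done, and we only add a Hermitian matrix field $\Pi_i=P_D(A_i,B_i)$. For $SU(3)\times SU(2)$ we add two such fields, with
$$
(A_i+4)\Pi_i=0\ ,\quad\Pi_i^2=\Pi_i\ ,\quad\tr\Pi_i=3\ ,\quad\Pi'_i=P_D(A_i,B_i)-\Pi_i\ .
$$
The solutions are the three-planes in $D_i$, on which $SU(5)$ is transitive. The linearized solutions are the blocks mixing the plane with its complement, so the system is rigid. The adjoint part of $\Pi_i$ is invariant under $L_i$ and has a nonzero hypercharge component. In both cases we thus have adjoint fields whose vevs span the generators of $Z_i$.

Second, the factors are linked. For $i=1,2$, and for each projector $\Pi$ or $\Pi'$, of rank $r$, take a Hermitian operator $K$ on $\rep{27}_i\otimes\crep{27}_3$ with
\begin{equation}
\Pi_iK=\Pi_3^*K=K\ ,\qquad K^2=K\ ,\qquad r\tr'K=\Pi_i\ .
\label{Klink}
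\end{equation}
With the projectors frozen, this is the rigid system~(\ref{K}). As $Z_i$ acts by phases on the range of each projector, the links require the $\cS_i$ components of an unbroken element to agree up to the center of $\cS_i$. This center lies in $Z_i$. For $SU(5)$ it is generated by $\exp(2\pi iA_0/5)$, and for $SU(3)\times SU(2)$ it is part of the hypercharge group. The little group is therefore $\cS Z$. The quotient $\cS Z/\cS$ is a torus, of dimension six or nine, whose lattice of characters we call $\Lambda$.

Third, we build for every $m\in\Lambda$ a field with a single surviving component, of charge $m$. There are two basic kinds.

A character $\mu$ of $L_i$ is a weight of $E_6$ orthogonal to the roots of $\cS_i$. Take the irreducible representation whose highest weight is Weyl conjugate to $\mu$, and require each of the adjoint fields above to act with the eigenvalue prescribed by $\mu$. Any weight with these eigenvalues is $\mu+\mu'$, with $\mu'$ orthogonal to $\mu$. No weight is longer than $\mu$, so $\mu'=0$. Since $\mu$ has multiplicity one, exactly one component survives.

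The second kind is a field in $\rep{27}_i\otimes\crep{27}_3$ with $K\chi=\chi$. Its character is the phase $z$ defined below Eq.~(\ref{K}). The power $z^r$ is a ratio of determinants, hence a product of characters of the first kind.

An element of $\cS Z$ that is trivial in all characters of the first kind lies in $\cS_1\cS_2\cS_3$. If every $z$ is also trivial, it lies in $\cS$. These characters therefore generate $\Lambda$, and each $m$ can be written additively as
\begin{equation}
m=\mu_1+\mu_2+\mu_3+\sum_z k_z\,z\ ,\qquad 0\le k_z<5\ .
\label{m}
\end{equation}
We take $\chi_m$ in the corresponding tensor product, and impose the above conditions on each tensor factor. They are covariant and quadratic, and become linear once the earlier fields are frozen. They leave one component, of charge $m$. We are back to the first example of Section~2, and stacking the steps gives the following.

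\medskip\noindent{\bf Result 2.} {\em Every closed subgroup $H$ with $\cS\subset H\subset\cS Z$ is realized in $E_6^3$.}\medskip

For $\cS=SU(5)$, the six charges $t_i,f_i$ can be any rational numbers. We may also keep both family-blind $U(1)$'s together with a traceless $Y$, which is the setting of Ref.~\cite{LR}. Every pattern occurs there too.

For $\cS=SU(3)\times SU(2)$, a hypercharge admixture $y_i$ is allowed in each family. The fields $Q,\bar u,\bar e$ in $T_i$ have charges $t_i+y_i$, $t_i-4y_i$, $t_i+6y_i$, and the fields $\bar d,\ell$ in $F_i$ have charges $f_i+2y_i$, $f_i-3y_i$. The nine quark charges are then arbitrary, and
\begin{equation}
Y(\bar e_i)=2Y(Q_i)-Y(\bar u_i)\ ,\qquad Y(\ell_i)=Y(\bar u_i)+Y(\bar d_i)-Y(Q_i)\ .
\end{equation}
This covers the quark assignments favored by the Bayesian scan of Ref.~\cite{ISW}, such as $(3,2,0)$, $(4,2,0)$, $(3,3,3)$ for $Q$, $\bar u$, $\bar d$, which do not commute with $SU(5)$.

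\subsubsection*{\underline{$E_6^3\longrightarrow SU(5)\times U(1)$ with large charges}}

A finite set of multiplets yields only finitely many patterns, so the representations must grow with the charges. We define the {\em size} $\rho$ of a Higgs sector as the length of its longest weight. A pattern is a vector $P=(p_1,p_2,q_1,q_2)$ of integers without common factor, and its height $h$ is the largest of their moduli. Below, $c_1,c_2,c_3$ are positive absolute constants.

We need coordinates on $\Lambda$. For $i=1,2$, an element of $\cS Z$ acts on $T_i$ and $T_3$ by matrices that differ by a phase, and likewise on $F_i$ and $F_3$. By Eqs.~(\ref{det}) and~(\ref{act}), $L$ acts faithfully on $T\oplus F$. These four phases, together with $\nu_3$ and $\sigma_3$, are therefore all trivial only on the diagonal $SU(5)$, so they form a basis of $\Lambda\cong\Z^6$. In this basis the charge of $m$ is $m\cdot Y$, where
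$$
Y=(p_1,p_2,q_1,q_2,n,s)\ .
$$

Consider first any vev whose unbroken algebra is that of $SU(5)\times U(1)_Y$, with $P=(h,1,0,0)$. Decompose it into eigenvectors of $Z$. Each is an $SU(5)$ singlet, and carries a character $m\in\Lambda$ with $|m|\le c_1\rho$. These vectors must span the hyperplane orthogonal to $Y$. After deleting their third and fourth entries, they span the hyperplane orthogonal to $(h,1,n,s)$. Choose three independent ones. Their signed $3\times3$ minors form a nonzero integer vector proportional to $(h,1,n,s)$, so one minor has modulus at least $h$. Hadamard's inequality gives
\begin{equation}
h\le(c_1\rho)^3\ .
\label{lower}
\end{equation}

We now show that this order of growth suffices for every $P$, if $n$ and $s$ are well chosen. The argument is an average of the kind used for good lattice points~\cite{Nied}. Relabel the entries of $P$ so that $|P_1|=h$. Put $\delta=\frac14h^{-1/3}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. If $x$ is uniformly distributed over the multiples of $1/k$ modulo one, then $\|x\|\le\delta$ with probability at most $2\delta+1/k$.

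The residues $P_2,P_3,P_4$ generate $\Z_h$. Their orders have least common multiple $h$, so one of the orders is at least $h^{1/3}$. The number of residues $j\in\Z_h$ with
\begin{equation}
\|jP_a/h\|\le\delta\qquad(a=2,3,4)
\label{danger}
\end{equation}
is therefore at most $h(2\delta+h^{-1/3})=\frac32h^{2/3}$. Let $j\ne0$ be such a residue, of order $k$. One of the three numbers $jP_a/h$ is a non-integer multiple of $1/k$, so $1/k\le\delta$.

Draw $n$ and $s$ independently and uniformly from $0,\dots,h-1$. For this $j$, the probability that both $\|jn/h\|$ and $\|js/h\|$ are at most $\delta$ does not exceed $(3\delta)^2$. Since
$$
\tfrac32h^{2/3}\cdot9\delta^2=\tfrac{27}{32}<1\ ,
$$
there is a choice of $n,s$ for which this happens for no nonzero $j$ obeying Eq.~(\ref{danger}). With $u=(P_2,P_3,P_4,n,s)$, the lattice $\Z^5+\Z\,u/h$ then has no nonzero vector shorter than $\delta$. Its dual is
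$$
\Gamma=\{m'\in\Z^5:\ m'\cdot u\equiv0\ \ {\rm mod}\ h\}\ .
$$

We use two facts about a lattice of rank $d\ge2$. If its dual has no nonzero vector shorter than $\delta$, it contains $d$ independent vectors of length at most $d/\delta$~\cite{Ban}. If it contains $d$ independent vectors of length at most $l$, it has a basis of vectors of length at most $dl/2$~\cite{Cassels}. Hence $\Gamma$ has a basis of vectors no longer than $50h^{1/3}$.

Restoring the entry $m_1=-m'\cdot u/P_1$, which obeys $|m_1|\le\sqrt5\,|m'|$, turns it into a basis of the $Y$-neutral sublattice of $\Lambda$. By Eq.~(\ref{m}), the fields $\chi_m$ for this basis have size $O(h^{1/3})$. All other fields are independent of $P$.

\medskip\noindent{\bf Result 3.} {\em For every pattern of height $h$, a connected group $SU(5)\cdot U(1)_Y$ with that pattern is realized by a Higgs sector of size at most $c_2h^{1/3}$. For the pattern $(h,1,0,0)$, any vev with this unbroken algebra requires size at least $c_3h^{1/3}$, whatever the potential.}\medskip

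The freedom in $n$ and $s$ is essential. If both family-blind $U(1)$'s are kept unbroken, every $m$ has $m_5=m_6=0$. For $(h,1,0,0)$, some $m$ must then have $(m_1,m_2)$ equal to a nonzero multiple of $(1,-h)$, and the size grows linearly with $h$.

\section{Physical Implications}

\subsection{Anomalies and heavy fermions}

Since $Y$ is a generator of $E_6^3$, its anomalies cancel over each $\rep{27}$. With a single unbroken $U(1)$, we need neither a family-blind charge nor a Green-Schwarz term. As in Ref.~\cite{ILR}, the fields $D_i$ and $F'_i$ take part in the cancellation. For Eq.~(\ref{charges}), the mixed $SU(5)$ anomaly is $\sum(3t_i+f_i)=-2$ over $T_i$ and $F_i$, and $+2$ over $D_i$ and $F'_i$.

We must still check that the light $\crep5$'s are the $F_i$, because in $E_6$ the $D_i$ can pair with either $F_j$ or $F'_j$~\cite{BK}. For the charges~(\ref{charges}), $D_3F_3$ is neutral. If this mass term is allowed, $F'_1$ stays light and the pattern of the $\crep5$'s becomes $(2,1,0)$.

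The remedy is matter parity~\cite{Martin}, the gauge element $U_i=1$, $\nu_i=-1$, $\sigma_i=1$. It reverses the signs of $T,F,N$, and forbids $D_iF_j$ and $N_iS_j$. Result~2 allows us to include it in $H$ for any pattern. In the vacuum of Result~1 it reverses the vevs of $\Phi_{12}$ and $\chi_3$. There we impose the sign flip of these two multiplets as an additional symmetry, which $V_0$ already has. Its product with matter parity is unbroken and acts on the fermions in the same way. The argument of Section~2 applies unchanged to the enlarged group.

\subsection{Fermion masses and mixings}

A coupling allowed by $H$ is useful only if it descends from an operator invariant under $G$. This is always the case. Let $\kappa$ be an $H$-invariant tensor of coefficients for some product of fields. The map $g\phi_0\mapsto g\kappa$ is well defined, continuous and covariant on the vacuum orbit. Approximate it uniformly by polynomials in $\phi$, and average them over $G$. The values at $\phi_0$ of covariant polynomials are thus dense among the $H$-invariant tensors. They form a linear subspace, so they include $\kappa$.

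We now adopt the usual FN counting. A parity-even singlet $\theta$ of unit charge takes a vev $\lambda\simeq0.22$ in units of the cut-off $M$. A parity-even $SU(5)$ invariant of charge $k$ then appears at order $\lambda^{|k|}$. We assume generic prefactors of order one. Since they contain powers of $\phi_0$, this supposes that $E_6^3$ is broken close to $M$.

Let $H_u$ and $H_d$ be the $D$ and $F'$ components of a Higgs multiplet $(\rep1,\rep1,\rep{27})$. Table~\ref{comp} gives the charges
\begin{equation}
\begin{aligned}
T_iT_jH_u&:\ p_i+p_j\ , & N_i&:\ 2p_i-q_i+n\ ,\\
T_iF_jH_d&:\ p_i+q_j\ , & S_i&:\ 3p_i+q_i+s\ ,\\
F_iN_jH_u&:\ q_i+2p_j-q_j\ ,\quad & D_iF'_j&:\ -(2p_i+p_j+q_j+s)\ .
\end{aligned}
\label{ops}
\end{equation}
We describe two models with the pattern~(\ref{target}).

\subsubsection*{\underline{Model I}}

Take the vacuum of Result~1. As in Ref.~\cite{LR}, we use a supersymmetric Yukawa sector, so that $H_u^*$ and $H_d^*$ do not couple, and we assume $R$-parity.

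The field $\theta$ fits in an adjoint $\Theta$ of the first factor, odd under the sign flip. The equations $R_1\Theta=0$ and $\tr B_1\Theta=0$ confine it to the two root directions of $SU(2)$, whose charges are $\pm[Y(N_1)-Y(S_1)]=\pm1$. Fixing $\tr\Theta^2$ leaves a circle on which $U(1)_Y$ is transitive. The last breaking, down to $SU(5)$, is thus rigid too.

The Yukawa matrices are
$$
Y_u\sim\begin{pmatrix}\lambda^6&\lambda^5&\lambda^3\\ \lambda^5&\lambda^4&\lambda^2\\ \lambda^3&\lambda^2&1\end{pmatrix},\qquad
Y_d\sim Y_e^T\sim\begin{pmatrix}\lambda^4&\lambda^3&\lambda^3\\ \lambda^3&\lambda^2&\lambda^2\\ \lambda&1&1\end{pmatrix},
$$
which give $V_{us}\sim\lambda$, $V_{cb}\sim\lambda^2$ and $V_{ub}\sim\lambda^3$. The charges $(5,4,0)$ of the $N_i$ are non-negative and cancel in the seesaw formula. The light neutrinos and the pairs $D_iF'_j$ have the mass matrices
$$
m_\nu\sim\frac{\langle H_u\rangle^2}{M}\begin{pmatrix}\lambda^2&\lambda&\lambda\\ \lambda&1&1\\ \lambda&1&1\end{pmatrix},\qquad
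M_{DF'}\sim M\begin{pmatrix}\lambda^4&\lambda^2&1\\ \lambda^2&1&\lambda^2\\ \lambda^2&\lambda^4&\lambda^6\end{pmatrix}.
$$
The three pairs have masses of order $M$, $M$, $\lambda^2M$, and the $S_i$ have masses of order $M$, $\lambda^2M$, $\lambda^2M$. All exotic fermions are therefore superheavy.

The textures of the light fermions are those proposed in Ref.~\cite{LR2}, now derived from a vacuum. They keep the known weaknesses of that pattern. The up quark and the electron come out somewhat heavy, and the solar angle needs a mild cancellation in the lower block of $m_\nu$.

\subsubsection*{\underline{Model II}}

With larger scalar multiplets, we can do without supersymmetry and without any imposed parity. Apply Result~2 to the sublattice with basis
$$
\begin{gathered}
(0,0,0,1,0,0)\ ,\quad(0,1,-2,0,0,0)\ ,\quad(1,-1,-1,0,0,0)\ ,\\
(-1,0,0,0,0,1)\ ,\quad(0,0,0,0,2,0)\ .
\end{gathered}
$$
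The unbroken group is generated by $SU(5)$, the charge $Y=(3,2,1,0,0,3)$, and a gauged matter parity. For $\theta$ we take the field $\chi_m$ with $m=(0,0,1,0,0,0)$.

One Higgs doublet now suffices, because $T_iF_jH_u^*$ has charge $p_i+q_j+3$. The matrices $Y_u$ and $m_\nu$ are as before, while $Y_d$ and $Y_e$ are multiplied by $\lambda^3$. This accounts for $m_b/m_t\sim m_\tau/m_t\sim\lambda^3$. By Eq.~(\ref{ops}), the pairs $D_iF'_j$ have masses of order $\lambda^3M$, $\lambda^9M$, $\lambda^{13}M$, the lightest being near $10^7$~GeV for $M\sim10^{16}$~GeV. The $S_i$ have masses of order $\lambda^6M$, $\lambda^{18}M$, $\lambda^{26}M$, and matter parity keeps them from mixing with the neutrinos.

\section{Conclusions}

Every Abelian family charge allowed by the embedding in $E_6^3$ can be selected by the global minimum of a renormalizable potential, and the selection survives small changes of the couplings. The pattern $(3,2,0)$, $(1,0,0)$ needs only one bifundamental for each pair of families, besides scalars charged under a single factor.

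It follows that the replicated gauge group alone does not predict the hierarchy. Restrictions come from the size of the Higgs representations, and they are weak: the height up to which all patterns are available grows as the cube of that size.

We have not estimated how large the favorable regions of couplings are. Nor have we treated doublet-triplet splitting, or constructed the messengers that generate the Yukawa operators. A complete model would have to address these questions.

\begin{thebibliography}{99}
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl. Phys. B {\bf 147}, 277 (1979).
\bibitem{FNS} C.~D.~Froggatt, H.~B.~Nielsen and D.~J.~Smith, hep-ph/9607250.
\bibitem{LR} F.-S.~Ling and P.~Ramond, {\em Family Hierarchy from Symmetry Breaking}, hep-ph/0302264.
\bibitem{LR2} F.-S.~Ling and P.~Ramond, {\em Family Hierarchy and Large Neutrino Mixings}, hep-ph/0206004.
\bibitem{SYV} J.~Sato and T.~Yanagida, Phys. Lett. B {\bf 493}, 356 (2000); F.~Vissani, JHEP {\bf 9811}, 025 (1998).
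\bibitem{BBG} K.~S.~Babu, S.~M.~Barr and I.~Gogoladze, arXiv:0709.3491.
\bibitem{FKV} M.~Fern\'andez Navarro, S.~F.~King and A.~Vicente, arXiv:2311.05683.
\bibitem{DT} J.~Davighi and J.~Tooby-Smith, arXiv:2206.11271.
\bibitem{MP} G.~D.~Mostow, Ann. Math. {\bf 65}, 432 (1957); R.~S.~Palais, J. Math. Mech. {\bf 6}, 673 (1957).
\bibitem{Cheng} M.~Cheng, arXiv:2608.20604.
\bibitem{CHO} C.~C\'ordova, P.-S.~Hsin and K.~Ohmori, arXiv:1812.11705, Appendix A.
\bibitem{AS} M.~Abud and G.~Sartori, Annals Phys. {\bf 150}, 307 (1983).
\bibitem{Slansky} R.~Slansky, Phys. Rept. {\bf 79}, 1 (1981).
\bibitem{ISW} M.~Ibe, S.~Shirai and K.~Watanabe, arXiv:2412.19484, Table 2.
\bibitem{Nied} H.~Niederreiter, {\em Random Number Generation and Quasi-Monte Carlo Methods} (SIAM, 1992), Chapter 5.
\bibitem{Ban} W.~Banaszczyk, Math. Ann. {\bf 296}, 625 (1993).
\bibitem{Cassels} J.~W.~S.~Cassels, {\em An Introduction to the Geometry of Numbers} (Springer, 1959), Chapter V.
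\bibitem{ILR} N.~Irges, S.~Lavignac and P.~Ramond, Phys. Rev. D {\bf 58}, 035003 (1998).
\bibitem{BK} M.~Bando and T.~Kugo, hep-ph/9902204.
\bibitem{Martin} S.~P.~Martin, Phys. Rev. D {\bf 46}, R2769 (1992).
\end{thebibliography}

\end{document}
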